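\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Commutators at the critical exponent]{The Kato--Seiler--Simon inequality for commutators at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B10, 47B47, 47G30, 42B35}
\keywords{Schatten classes, commutators, Hardy--Sobolev spaces}

\begin{abstract}
We prove, for $d\geq 3$ and $p=2d/(d+2)$, that the commutator $[a(X),b(-i\nabla)]$ belongs to the Schatten class $\Sc^p$ whenever $\nabla a,\nabla b\in L^p(\R^d)$. This answers a question of Frank, who obtained the estimate for larger $p$. More generally, for any $d,n\geq 1$ and $0<p<\infty$, the $\Sc^p$-norm of the $n$th remainder in the composition formula for $b(-i\nabla)a(X)$ is controlled by the Hardy space $H^p$-norms of the $n$th derivatives of $a$ and $b$ if and only if $p\geq 2d/(d+2)$. For $d\geq3$ we also determine all Lorentz space estimates for the commutator at the critical exponent: gradients in $L^{p,q}$ give the class $\Sc^{\max\{p,q\}}$ and no better one if $q\leq 2$, and give no bound on the operator norm if $q>2$.
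\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 1$, let $X$ and $D=-i\nabla$ be the position and momentum operators on $L^2(\R^d)$ and let $\Sc^p$, $0<p<\infty$, be the Schatten classes on this space. For functions $a,b$ on $\R^d$, we consider the inequality
\begin{equation}\label{comm}
\|[a(X),b(D)]\|_p\leq C\,\|\nabla a\|_{L^p}\|\nabla b\|_{L^p}.
\end{equation}
The purpose of this paper is to prove it for $d\geq 3$ at the critical exponent
$$
p_d=\frac{2d}{d+2},
$$
which is the only value of $p$ for which its validity was undecided.

The model for \eqref{comm} is the inequality of Kato and Seiler--Simon,
\begin{equation}\label{KSS}
\|a(X)b(D)\|_p\leq (2\pi)^{-d/p}\|a\|_{L^p}\|b\|_{L^p},\qquad 2\leq p<\infty,
\end{equation}
see \cite{SS} and \cite[Theorem 4.1]{Simon}. Its weak type counterpart for $p>2$ is due to Cwikel \cite{Cwikel}. For $p<2$, Birman and Solomyak \cite{BS} obtained a substitute in which $L^p$ is replaced by the smaller space $\ell^p(L^2)$ of functions whose $L^2$-norms on the unit lattice cubes are $p$-summable. Commutators were mostly studied for a fixed symbol $b$ which is smooth away from the origin, see \cite{JP,JW,RS}. The case $b(\xi)=|\xi|^{1-d/p}$, $\nabla a\in L^p$, was treated by Frank, Sukochev and Zanin in \cite{FSZ}.

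For two arbitrary symbols, Frank \cite[Theorem 1]{Frank} recently proved \eqref{comm} and its weak type analogue for $\max\{1,p_d\}<p<\infty$; he credits the case $p=2$ to Simon. He also showed that \eqref{comm} fails for $p=\infty$, for $p\leq 1$ and for $p<p_d$, and that the weak type analogue fails at $p=p_d$ when $d\geq 3$. At this exponent, \cite[Theorem 3]{Frank} gives a bound under the stronger assumption $\nabla a,\nabla b\in\ell^p(L^2)$. Whether \eqref{comm} itself holds for $d\geq 3$ and $p=p_d$ is left open in \cite[Remarks 2(f)]{Frank}.

We show that it does. In fact, we work at every order $n\geq 1$, with the remainder
\begin{equation}\label{Rn}
R_n(a,b)=b(D)a(X)-\sum_{|\alpha|<n}\frac{(-i)^{|\alpha|}}{\alpha!}(\partial^\alpha a)(X)(\partial^\alpha b)(D)
\end{equation}
in the composition formula, so that $R_1(a,b)=-[a(X),b(D)]$. In every dimension and for $0<p<\infty$, we prove that
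\begin{equation}\label{mainintro}
\|R_n(a,b)\|_p\leq C\,\|\nabla^n a\|_{H^p}\|\nabla^n b\|_{H^p}
\end{equation}
holds if and only if $p\geq p_d$. Here $H^p$ is the real Hardy space, which equals $L^p$ for $p>1$. For $n=1$ and $p>\max\{1,p_d\}$ this is Frank's inequality, with another proof. For $d=1$ and $d=2$, it reaches the exponents $2/3$ and $1$ respectively. When $d\geq 3$, we further show that at $p=p_d$ the second Lorentz index of the gradients becomes the Schatten exponent:
$$
\|[a(X),b(D)]\|_q\leq C\,\|\nabla a\|_{L^{p,q}}\|\nabla b\|_{L^{p,q}},\qquad p\leq q\leq 2.
$$
Every other estimate of a Lorentz--Schatten norm of the commutator by norms of the gradients in the scale $L^{p_d,q}$ either follows from these by inclusion or is false.

Since \eqref{comm} fails for all $p<p_d$, the critical case cannot be reached by interpolating it. Instead, we cut $a$ and $b$ into localized blocks by the stopping time argument used for atomic decompositions \cite{FJ,Meyer}, and we interpolate a linear map acting on the coefficients of \emph{pairs} of blocks. Each pair occupies a box of some volume $t$ in phase space. Polynomial approximation of the kernel, in the manner of \cite{BS}, shows that its contribution is essentially of rank at most a constant times $\max\{1,t\}$. The contributions of different pairs satisfy a Bessel inequality in $\Sc^2$. These two facts give an $\Sc^p$-estimate, $p\leq 2$, in which the box has weight $t$ if $t\geq 1$ and $t^{p/p_d}$ if $t\leq 1$. The condition $p\geq p_d$ says exactly that this weight is at most the volume. The range $p>2$ is handled separately, by a Littlewood--Paley argument which rests, like the proof in \cite{Frank}, on a H\"ormander--Mikhlin theorem for Schur multipliers.

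Throughout, $s_1(T)\geq s_2(T)\geq\cdots$ are the singular values of $T$ and $\|T\|_p$ is their $\ell^p$-(quasi)norm. The ideal $\Sc^{r,s}$, with quasinorm $\|\cdot\|_{r,s}$, corresponds to the Lorentz sequence space $\ell^{r,s}$. The Fourier transform is $\F u(\eta)=\hat u(\eta)=(2\pi)^{-d/2}\int e^{-ix\cdot\eta}u(x)\,dx$, and inner products are linear in the second variable. We denote by $\mathcal{Z}$ the space of Schwartz functions whose Fourier transform has compact support in $\R^d\setminus\{0\}$. The ball of radius $\rho$ about the origin is $B_\rho$, and $\ell(Q)$ is the side length of a cube $Q$. Constants implied by $\lesssim$ depend only on $d$, $n$ and the exponents, unless stated otherwise. We will often use that $1/p_d=1/2+1/d$.

\section{Composition remainders and wavelet blocks}

In this section we give a meaning to \eqref{Rn} for rough symbols and we construct the decomposition on which the proofs are based. The integer $n\geq 1$ is fixed.

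\subsection{The remainder associated to a pair of symbols}

Let $\mathcal{T}_n$ be the space of $a\in W^{n-1,2}_{\rm loc}(\R^d)$ such that $\|a\|_{W^{n-1,2}(B_\rho)}$ grows at most polynomially in $\rho$. For $a,b\in\mathcal{T}_n$ and Schwartz functions $f,g$, we set
\begin{equation}\label{form}
\langle f,R_n(a,b)g\rangle=\langle \bar b(D)f,ag\rangle-\sum_{|\alpha|<n}\frac{(-i)^{|\alpha|}}{\alpha!}\bigl\langle \overline{\partial^\alpha a}\,f,(\partial^\alpha b)(D)g\bigr\rangle .
\end{equation}
All the pairings are in $L^2(\R^d)$. We write $R_n(a,b)\in\Sc^p$ if this form is represented by an element of $\Sc^p$. For $n=1$, this is the interpretation of the commutator used in \cite{Frank}. By the Leibniz formula, applied to $b(D)(ag)$ or on the Fourier side to $\bar a(i\nabla)(\bar b\hat f)$, the form vanishes if $b$ or $a$ is a polynomial of degree less than $n$.

For $0<p<\infty$, let $\W^{n,p}$ be the space of tempered distributions $a$ whose derivatives of order $n$ belong to $H^p$, and put
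$$
\|a\|_{\W^{n,p}}=\sum_{|\gamma|=n}\|\partial^\gamma a\|_{H^p}.
$$
Modulo polynomials, this is the homogeneous Triebel--Lizorkin space $\dot F^n_{p,2}$, in which $\mathcal{Z}$ is dense; see \cite[Chapter 5]{Triebel}.

\begin{lemma}\label{density}
Let $p_d\leq p<\infty$. Then $\W^{n,p}\subset\mathcal{T}_n$. If the inequality
\begin{equation}\label{main}
\|R_n(a,b)\|_p\leq C\,\|a\|_{\W^{n,p}}\|b\|_{\W^{n,p}}
\end{equation}
holds for all $a,b$ in a dense subspace of $\W^{n,p}$, then $R_n(a,b)\in\Sc^p$ and \eqref{main} holds, for some $C$, for all $a,b\in\W^{n,p}$.
\end{lemma}

\begin{proof}
Let $\nabla u\in H^p$ and denote by $u_\rho$ the mean of $u$ on $B_\rho$. Then
\begin{equation}\label{poincare}
\|u-u_\rho\|_{L^2(B_\rho)}\lesssim\rho^{d/p_d-d/p}\|\nabla u\|_{H^p}.
\end{equation}
For $p\geq 1$, this is the Sobolev--Poincar\'e inequality. If $p<1$, then $d=1$ and $p^*=p/(1-p)\geq 2$. The compactly supported primitives of $H^p$-atoms form a bounded subset of $L^{p^*}$. By the atomic decomposition of $u'$, there is a constant $c$ with $\|u-c\|_{L^{p^*}}\lesssim\|u'\|_{H^p}$, and \eqref{poincare} follows from H\"older's inequality.

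Given $a\in\W^{n,p}$, choose a polynomial $\pi$ of degree less than $n$ such that each $\partial^\alpha(a-\pi)$, $|\alpha|<n$, has mean zero on $B_1$. A function $u$ with mean zero on $B_1$ satisfies $\|u\|_{L^2(B_\rho)}\lesssim\rho^{d/2}\|u-u_\rho\|_{L^2(B_\rho)}$ for $\rho\geq 1$. We use \eqref{poincare} for the derivatives of order $n-1$, then the Poincar\'e inequality for those of lower order. This gives $N=N(d,n)$ such that
$$
\|a-\pi\|_{W^{n-1,2}(B_\rho)}\lesssim\rho^N\|a\|_{\W^{n,p}},\qquad\rho\geq 1.
$$
Thus $a\in\mathcal{T}_n$. Since $\pi$ does not affect \eqref{form}, we also obtain
\begin{equation}\label{formcont}
|\langle f,R_n(a,b)g\rangle|\leq C_{f,g}\|a\|_{\W^{n,p}}\|b\|_{\W^{n,p}}.
\end{equation}
Now let $a_k\to a$ and $b_k\to b$, with $a_k,b_k$ in the dense subspace. By bilinearity, $(R_n(a_k,b_k))_k$ is a Cauchy sequence in $\Sc^p$. By \eqref{formcont}, its limit represents the form $R_n(a,b)$.
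\end{proof}

For $T\in\Sc^2$ with integral kernel $K$, let $\sigma_T(\eta,z)$ be the Fourier transform of $K(x,x+z)$ in the variable $x$. Then $T\mapsto\sigma_T$ is an isometry from $\Sc^2$ to $L^2(\R^{2d})$. For $u,v\in L^2(\R^d)$, the kernels of $u(X)v(D)$ and $v(D)u(X)$ at $(x,x+z)$ are $(2\pi)^{-d/2}u(x)\hat v(z)$ and $(2\pi)^{-d/2}u(x+z)\hat v(z)$. Therefore
\begin{equation}\label{symbols}
\sigma_{u(X)v(D)}=(2\pi)^{-d/2}\hat u(\eta)\hat v(z),\qquad
\sigma_{v(D)u(X)}=e^{i\eta\cdot z}\sigma_{u(X)v(D)}.
\end{equation}
The multinomial formula gives
\begin{equation}\label{multinomial}
\sum_{|\alpha|=k}\frac{(-i)^k}{\alpha!}(i\eta)^\alpha(iz)^\alpha=\frac{(i\eta\cdot z)^k}{k!}.
\end{equation}
Consequently, for $a,b\in W^{n-1,2}(\R^d)$, we have $R_n(a,b)\in\Sc^2$ and
\begin{equation}\label{HS}
\sigma_{R_n(a,b)}=(2\pi)^{-d/2}e_n(\eta\cdot z)\hat a(\eta)\hat b(z),\qquad e_n(t)=e^{it}-\sum_{k<n}\frac{(it)^k}{k!}.
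\end{equation}
By Taylor's formula,
\begin{equation}\label{en}
|e_n(t)|\leq 2|t|^s,\qquad t\in\R,\quad s\in\{n-1,n\}.
\end{equation}

\subsection{Decomposition into blocks}

We fix an orthonormal basis $(\psi_I)_I$ of $L^2(\R^d)$ made of compactly supported Daubechies wavelets, of sufficiently high order in terms of $d$ and $n$. An index $I$ consists of a dyadic cube, also denoted by $I$, and one of $2^d-1$ types. There is $\kappa\geq 1$ such that $\psi_I$ is supported in the concentric dilate $\kappa I$. For a locally integrable $a$, we write $\lambda_I=\langle\psi_I,a\rangle$ and
$$
Sa=\Bigl(\sum_I|\lambda_I|^2\ell(I)^{-2n}|I|^{-1}\chi_I\Bigr)^{1/2}.
$$
We need two cases of the wavelet characterization of the spaces $\dot F^s_{p,2}$, for which we refer to \cite{FJ,Kyriazis,Meyer}.
\begin{enumerate}[(W1)]
\item If $a$ is a finite wavelet sum and $s\in\{0,\ldots,n\}$, then
$$
\int|\eta|^{2s}|\hat a(\eta)|^2\,d\eta\lesssim\sum_I|\lambda_I|^2\ell(I)^{-2s}.
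$$
\item If $\min\{1,p_d\}\leq p\leq 2$, then $\|Sa\|_{L^p}\lesssim\|a\|_{\W^{n,p}}$ for all $a\in\W^{n,p}$, and the finite wavelet sums form a dense subspace of $\W^{n,p}$.
\end{enumerate}

The next lemma comes from a classical construction. We include its proof because the precise form of \eqref{bessel} and \eqref{packing} matters.

\begin{lemma}\label{blocks}
Any finite wavelet sum $a$ can be written as a finite sum $a=\sum_\nu a_\nu$, and one can find dyadic cubes $Q_\nu$ and numbers $A_\nu>0$, in such a way that $a_\nu$ is supported in $\kappa Q_\nu$ and the following holds. For any scalars $c_\nu$ and any $s\in\{0,\ldots,n\}$,
\begin{equation}\label{bessel}
\int|\eta|^{2s}\Bigl|\sum_\nu c_\nu\hat a_\nu(\eta)\Bigr|^2d\eta\lesssim\sum_\nu|c_\nu|^2A_\nu^2\,|Q_\nu|\,\ell(Q_\nu)^{2(n-s)},
\end{equation}
and for any $0<p\leq q<\infty$,
\begin{equation}\label{packing}
\sum_\nu A_\nu^q|Q_\nu|^{q/p}\lesssim\|Sa\|_{L^{p,q}}^q.
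\end{equation}
\end{lemma}

\begin{proof}
For $k\in\Z$, put $\Omega_k=\{Sa>2^k\}$, which has finite measure. Let $\mathcal{M}_k$ be the family of maximal dyadic cubes $Q$ with $|Q\cap\Omega_k|>|Q|/2$. These cubes are disjoint, so
\begin{equation}\label{levels}
\sum_{Q\in\mathcal{M}_k}|Q|\leq 2|\Omega_k|.
\end{equation}
If $\lambda_I\neq 0$, then $Sa$ is bounded below on $I$ by a positive constant. As $Sa$ is also bounded, there is a largest $k=k(I)$ with $|I\cap\Omega_k|>|I|/2$, and $I$ is contained in exactly one cube of $\mathcal{M}_{k(I)}$.

For $\nu=(k,Q)$ with $Q\in\mathcal{M}_k$, let $\mathcal{B}_\nu$ be the set of $I\subset Q$ with $\lambda_I\neq0$ and $k(I)=k$. We discard $\nu$ if $\mathcal{B}_\nu$ is empty. Otherwise we set
$$
a_\nu=\sum_{I\in\mathcal{B}_\nu}\lambda_I\psi_I,\qquad Q_\nu=Q,\qquad A_\nu=2^k.
$$
Then $a=\sum_\nu a_\nu$ and $a_\nu$ is supported in $\kappa Q_\nu$. Each $I\in\mathcal{B}_\nu$ satisfies $|I\setminus\Omega_{k+1}|\geq|I|/2$, whence
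$$
\sum_{I\in\mathcal{B}_\nu}|\lambda_I|^2\ell(I)^{-2n}\leq 2\int_{Q_\nu\setminus\Omega_{k+1}}(Sa)^2\leq 8A_\nu^2|Q_\nu|.
$$
The sets $\mathcal{B}_\nu$ are disjoint and $\ell(I)\leq\ell(Q_\nu)$ for $I\in\mathcal{B}_\nu$, so \eqref{bessel} follows from (W1). Finally, since $q/p\geq 1$, \eqref{levels} bounds the left side of \eqref{packing} by $\sum_k2^{kq}(2|\Omega_k|)^{q/p}$, which is comparable to $\|Sa\|_{L^{p,q}}^q$.
\end{proof}

\section{Estimates for $R_n(a,b)$ in $\Sc^p$}

\subsection{Statements of the main results}

The first theorem answers the question in \cite[Remarks 2(f)]{Frank}.

\begin{theorem}\label{endpoint}
Let $d\geq 3$ and $p=2d/(d+2)$. Let $a,b\in L^1_{\rm loc}(\R^d)$ be such that $\nabla a,\nabla b\in L^p$. Then $[a(X),b(D)]\in\Sc^p$ and
$$
\|[a(X),b(D)]\|_p\leq C_d\,\|\nabla a\|_{L^p}\|\nabla b\|_{L^p}.
$$
\end{theorem}

The same threshold governs the remainders of all orders. In dimensions one and two, it is attained once $L^p$ is replaced by $H^p$.

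\begin{theorem}\label{allorders}
Let $d,n\geq 1$.
\begin{enumerate}[(i)]
\item If $p_d\leq p<\infty$ and $a,b\in\W^{n,p}$, then $R_n(a,b)\in\Sc^p$ and
$$
\|R_n(a,b)\|_p\leq C_{d,n,p}\,\|a\|_{\W^{n,p}}\|b\|_{\W^{n,p}}.
$$
\item If $0<p<p_d$, this inequality fails for every constant, even for $a,b\in\mathcal{Z}$.
\end{enumerate}
\end{theorem}

In particular, for $d\leq 2$ the commutator is of trace class if $\nabla a,\nabla b\in H^1$. By \cite[Theorem 6]{Frank}, the corresponding estimate with $L^1$, or with $\ell^1(L^2)$, is false.

The last theorem describes the Lorentz scale at the critical exponent. It shows that neither space in the hypothesis of Theorem \ref{endpoint} can be enlarged within this scale, and that the conclusion cannot be improved.

\begin{theorem}\label{lorentz}
Let $d\geq 3$, $p=p_d$, $0<q_1,q_2\leq\infty$ and $q=\max\{p,q_1,q_2\}$.
\begin{enumerate}[(i)]
\item If $q\leq 2$ and $a,b\in L^1_{\rm loc}(\R^d)$ satisfy $\nabla a\in L^{p,q_1}$, $\nabla b\in L^{p,q_2}$, then $[a(X),b(D)]\in\Sc^q$ and
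\begin{equation}\label{lor}
\|[a(X),b(D)]\|_q\lesssim\|\nabla a\|_{L^{p,q_1}}\|\nabla b\|_{L^{p,q_2}}.
\end{equation}
\item Let $q\leq 2$, $0<r<\infty$ and $0<s\leq\infty$. If \eqref{lor} holds for all real $a,b\in C_c^\infty(\R^d)$ with $\|\cdot\|_{r,s}$ on the left side, then $\Sc^q\subset\Sc^{r,s}$.
\item If $q>2$, then \eqref{lor} fails on real $C_c^\infty$ functions, even with the operator norm on the left side.
\end{enumerate}
\end{theorem}

\subsection{Auxiliary lemmas}

The first three lemmas concern exponents at most $2$, and they suffice for Theorem \ref{endpoint}. The other two are used for exponents greater than $2$.

\begin{lemma}\label{rank}
Let $u,v\in L^2(\R^d)$ be supported in cubes of side lengths $\ell$ and $\ell'$. Let $T$ be $u(X)v(D)$ or $v(D)u(X)$. Then, for every integer $K\geq 2d\ell\ell'$,
$$
s_{K^d+1}(T)\leq 2^{-K}\|u\|_{L^2}\|v\|_{L^2}.
$$
\end{lemma}

\begin{proof}
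By taking adjoints, we may assume that $T=u(X)v(D)$. Let $x_0,\xi_0$ be the centers of the two cubes. The kernel of $T\F^{-1}$ is
$$
(2\pi)^{-d/2}\,u(x)e^{ix\cdot\xi_0}\;e^{i(x-x_0)\cdot(\xi-\xi_0)}\;e^{ix_0\cdot(\xi-\xi_0)}v(\xi).
$$
Replace the middle exponential by its Taylor polynomial of degree $K-1$. The result is a sum of at most $K^d$ kernels of rank one. On the product of the cubes we have $|(x-x_0)\cdot(\xi-\xi_0)|\leq d\ell\ell'/4\leq K/8$, so the error in the exponential is at most $(K/8)^K/K!\leq 2^{-K}$. The error in the operator therefore has Hilbert--Schmidt norm at most $2^{-K}\|u\|_{L^2}\|v\|_{L^2}$.
\end{proof}

Let $a,b$ be finite wavelet sums. We decompose them by Lemma \ref{blocks}, with data $(a_\nu,Q_\nu,A_\nu)$ and $(b_\mu,P_\mu,B_\mu)$, and we set
\begin{gather*}
T_{\nu\mu}=R_n(a_\nu,b_\mu),\qquad t_{\nu\mu}=|Q_\nu||P_\mu|,\qquad N_{\nu\mu}=\max\{1,t_{\nu\mu}\},\\
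h_{\nu\mu}=A_\nu B_\mu\,t_{\nu\mu}^{1/2}\min\{1,t_{\nu\mu}^{1/d}\}.
\end{gather*}

\begin{lemma}\label{pairs}
For any scalars $c_{\nu\mu}$,
\begin{equation}\label{orth}
\Bigl\|\sum_{\nu,\mu}c_{\nu\mu}T_{\nu\mu}\Bigr\|_2^2\lesssim\sum_{\nu,\mu}|c_{\nu\mu}|^2h_{\nu\mu}^2 .
\end{equation}
Moreover, for any $0<r\leq 2$ and any pair $(\nu,\mu)$,
\begin{equation}\label{single}
\|T_{\nu\mu}\|_r\lesssim N_{\nu\mu}^{1/r-1/2}h_{\nu\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in\{n-1,n\}$. By \eqref{HS} and \eqref{en}, the left side of \eqref{orth} is at most
$$
4\iint|\eta|^{2s}|z|^{2s}\Bigl|\sum_{\nu,\mu}c_{\nu\mu}\hat a_\nu(\eta)\hat b_\mu(z)\Bigr|^2d\eta\,dz .
$$
We apply \eqref{bessel} in the variable $\eta$ for fixed $z$, and then in the variable $z$ for each $\nu$. Up to a constant, this gives the bound
$$
\sum_{\nu,\mu}|c_{\nu\mu}|^2A_\nu^2B_\mu^2\,t_{\nu\mu}^{1+2(n-s)/d}.
$$
Now split the sum in \eqref{orth} in two parts, and take $s=n$ for the pairs with $t_{\nu\mu}\geq 1$ and $s=n-1$ for the others. This proves \eqref{orth}.

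For \eqref{single}, we drop the indices from $T,t,N,h$ and put $L=t^{1/d}=\ell(Q_\nu)\ell(P_\mu)$. By \eqref{bessel}, for $|\alpha|<n$,
$$
\|\partial^\alpha a_\nu\|_{L^2}\|\partial^\alpha b_\mu\|_{L^2}\lesssim A_\nu B_\mu\,t^{1/2}L^{n-|\alpha|}\leq\max\{1,L\}^n\,h.
$$
Let $M$ be the number of terms in \eqref{Rn} and let $K_0=\lceil 2d\kappa^2\max\{1,L\}\rceil$, so that $K_0^d\lesssim N$. Applying Lemma \ref{rank} to each of these terms, we get
$$
s_{MK^d+1}(T)\lesssim K^n2^{-K}h,\qquad K\geq K_0.
$$
It follows that
$$
\sum_{j>MK_0^d}s_j(T)^r\lesssim h^r\sum_{K\geq K_0}(K+1)^d(K^n2^{-K})^r\lesssim h^r.
$$
For the remaining singular values, H\"older's inequality and \eqref{orth} yield
$$
\sum_{j\leq MK_0^d}s_j(T)^r\leq(MK_0^d)^{1-r/2}\|T\|_2^r\lesssim N^{1-r/2}h^r.
$$
Adding the two estimates gives \eqref{single}.
\end{proof}

\begin{lemma}\label{key}
Let $p_d\leq p\leq q\leq 2$. For any finite wavelet sums $a$ and $b$,
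$$
\|R_n(a,b)\|_q\lesssim\|Sa\|_{L^{p,q}}\|Sb\|_{L^{p,q}}.
$$
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{sum}
\|R_n(a,b)\|_q^q=\Bigl\|\sum_{\nu,\mu}T_{\nu\mu}\Bigr\|_q^q\lesssim\sum_{\nu,\mu}N_{\nu\mu}^{1-q/2}h_{\nu\mu}^q.
\end{equation}
If $q\leq 1$, this follows from \eqref{single} and the subadditivity of $\|\cdot\|_q^q$. If $1<q\leq 2$, consider the linear map
$$
\Lambda c=\sum_{\nu,\mu}c_{\nu\mu}N_{\nu\mu}^{1/2}h_{\nu\mu}^{-1}T_{\nu\mu}.
$$
By \eqref{single} with $r=1$ and by \eqref{orth}, the inequality
$$
\|\Lambda c\|_r^r\lesssim\sum_{\nu,\mu}|c_{\nu\mu}|^rN_{\nu\mu}
$$
holds for $r=1$ and $r=2$, with constants independent of $a$ and $b$. By complex interpolation it holds for $r=q$. The choice $c_{\nu\mu}=h_{\nu\mu}N_{\nu\mu}^{-1/2}$ gives \eqref{sum}.

The general term on the right side of \eqref{sum} equals $(A_\nu B_\mu)^qw(t_{\nu\mu})$, where
$$
w(t)=t\quad\text{for }t\geq 1,\qquad w(t)=t^{q/p_d}\quad\text{for }t\leq 1.
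$$
Since $p_d\leq p\leq q$, we have $w(t)\leq t^{q/p}$ for all $t>0$. Hence
$$
\|R_n(a,b)\|_q^q\lesssim\Bigl(\sum_\nu A_\nu^q|Q_\nu|^{q/p}\Bigr)\Bigl(\sum_\mu B_\mu^q|P_\mu|^{q/p}\Bigr),
$$
and we conclude by \eqref{packing}.
\end{proof}

\begin{lemma}\label{vector}
Let $2\leq p<\infty$ and let $(f_j)$, $(g_j)$ be finite families of Schwartz functions. Put $f=(\sum_j|f_j|^2)^{1/2}$, $g=(\sum_j|g_j|^2)^{1/2}$ and $g_*=\max_j|g_j|$. Then
\begin{gather}
\Bigl\|\sum_jf_j(X)g_j(D)\Bigr\|_p\leq\|f\|_{L^p}\|g\|_{L^p},\label{vec1}\\
\Bigl\|\Bigl(\sum_jf_j(X)|g_j|^2(D)f_j(X)^*\Bigr)^{1/2}\Bigr\|_p\leq\|f\|_{L^p}\|g_*\|_{L^p}.\label{vec2}
\end{gather}
\end{lemma}

\begin{proof}
Let $U_j,V_j$ be normal operators with $\sum_jU_j^*U_j\leq 1$ and $\sum_jV_j^*V_j\leq 1$. The map $T\mapsto\sum_jU_jTV_j$ is contractive for the operator norm. By duality it is contractive on $\Sc^1$, and by interpolation on every $\Sc^r$, $r\geq 1$.

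Take $U_j=(f_j/f)(X)$, with $0/0=0$. With $V_j=(g_j/g)(D)$ and $T=f(X)g(D)$, we obtain \eqref{vec1} from \eqref{KSS}. The sum in \eqref{vec2} is dominated by $\sum_jU_jTU_j^*$ with $T=f(X)g_*^2(D)f(X)$. Since $\|T\|_{p/2}=\|f(X)g_*(D)\|_p^2$, \eqref{vec2} follows from \eqref{KSS} as well.
\end{proof}

The last lemma is a known consequence of two results, which we recall. First, if $1<p<\infty$ and $|z|^{|\gamma|}|\partial^\gamma m(z)|\leq 1$ for $z\neq0$ and $|\gamma|\leq[d/2]+1$, then multiplication of integral kernels by $m(\xi-\xi')$ is bounded on $\Sc^p$, with a norm bound depending only on $d$ and $p$ \cite[Theorem A]{CGPT}. Second, for $2\leq p<\infty$ and independent random signs $\varepsilon_j$, the noncommutative Khintchine inequality \cite{LP} bounds $\mathbb{E}\|\sum_j\varepsilon_jT_j\|_p$ by a constant times the right side of \eqref{LPop} below.

\begin{lemma}\label{LPlemma}
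Let $2\leq p<\infty$ and let $(T_j)$ be a finite family in $\Sc^2$, indexed by integers. Assume that the kernel of $\F T_j\F^{-1}$ is supported in $\{2^{j-1}\leq|\xi-\xi'|\leq 2^{j+1}\}$. Then
\begin{equation}\label{LPop}
\Bigl\|\sum_jT_j\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_jT_jT_j^*\Bigr)^{1/2}\Bigr\|_p+\Bigl\|\Bigl(\sum_jT_j^*T_j\Bigr)^{1/2}\Bigr\|_p.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that all the indices are congruent modulo $4$. Let $\chi$ be smooth, equal to $1$ on $\{1/2\leq|z|\leq 2\}$ and supported in $\{1/4\leq|z|\leq 4\}$. The functions $m_\varepsilon=\sum_j\varepsilon_j\chi(2^{-j}\cdot)$ satisfy the above derivative bounds up to a constant independent of the signs. Multiplication by $m_\varepsilon(\xi-\xi')$ takes the kernel of $\F(\sum_j\varepsilon_jT_j)\F^{-1}$ to that of $\F(\sum_jT_j)\F^{-1}$. Thus $\|\sum_jT_j\|_p\lesssim\|\sum_j\varepsilon_jT_j\|_p$, and it remains to average over the signs.
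\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{allorders}]
Assume first that $p_d\leq p\leq 2$. Lemma \ref{key} with $q=p$ and (W2) give \eqref{main} for finite wavelet sums. These are dense, so (i) follows from Lemma \ref{density}.

Assume next that $2<p<\infty$. By Lemma \ref{density}, we may take $a,b\in\mathcal{Z}$. Let $\phi$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$, and let $\omega=\phi-\phi(2\,\cdot)$. We write $a_j=\omega(2^{-j}D)a$, $b_j=\omega(2^{-j}D)b$ and $b_{\leq j}=\phi(2^{-j}D)b$. Then
\begin{equation}\label{split}
R_n(a,b)=\sum_jT_j+\sum_{m\geq 1}\sum_jR_n(a_j,b_{m-j}),\qquad T_j=R_n(a_j,b_{\leq-j}),
\end{equation}
and all the sums are finite. In what follows, $j$ runs over the finite set where $a_j\neq 0$, except in the square function of $b$. For a multi-index $\alpha$, put
$$
F_{j,\alpha}=2^{j(n-|\alpha|)}\partial^\alpha a_j,\quad
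F'_{j,\alpha}=2^{j(n-|\alpha|)}\partial^\alpha b_j,\quad
G_{j,\alpha}=2^{-j(n-|\alpha|)}\partial^\alpha b_{\leq-j}.
$$
We have $F_{j,\alpha}=\sum_{|\gamma|=n}\omega_{\alpha,\gamma}(2^{-j}D)\partial^\gamma a$, where
$$
\omega_{\alpha,\gamma}(\eta)=\frac{n!}{\gamma!}(i\eta)^\alpha(-i\eta)^\gamma|\eta|^{-2n}\omega(\eta).
$$
If $\alpha=\beta+\gamma$ with $|\gamma|=n$, then $G_{j,\alpha}=\phi_\beta(2^jD)\partial^\gamma b$, where $\phi_\beta(z)=(iz)^\beta\phi(z)$. The $C^{d+2}$-norms of $\omega_{\alpha,\gamma}$ and $\phi_\beta$ grow at most exponentially in $|\alpha|$. By the Littlewood--Paley inequality and the maximal theorem, there is $C=C(d,n,p)$ such that
\begin{equation}\label{square}
\Bigl\|\Bigl(\sum_j|F_{j,\alpha}|^2\Bigr)^{1/2}\Bigr\|_{L^p}\leq C^{|\alpha|+1}\|a\|_{\W^{n,p}}
\end{equation}
for all $\alpha$, the same holds for $F'_{j,\alpha}$ and $b$, and
\begin{equation}\label{maximal}
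\bigl\|\max_j|G_{j,\alpha}|\bigr\|_{L^p}\leq C^{|\alpha|+1}\|b\|_{\W^{n,p}},\qquad|\alpha|\geq n.
\end{equation}

Fix $m\geq 1$. For $|\alpha|<n$,
$$
\sum_j(\partial^\alpha a_j)(X)(\partial^\alpha b_{m-j})(D)=2^{-m(n-|\alpha|)}\sum_jF_{j,\alpha}(X)F'_{m-j,\alpha}(D).
$$
By \eqref{vec1} and \eqref{square}, the $\Sc^p$-norm of this operator is at most a constant times $2^{-m}\|a\|_{\W^{n,p}}\|b\|_{\W^{n,p}}$. The same is true of $\sum_jb_{m-j}(D)a_j(X)$, by taking adjoints. Summing over $m$, we see that the double sum in \eqref{split} satisfies the required estimate.

We turn to $\sum_jT_j$. On the support of $\sigma_{T_j}$ we have $|\eta\cdot z|\leq 4$. For $|t|\leq 4$, the two expansions
$$
e_n(t)=\sum_{k\geq n}\frac{(it)^k}{k!}=e^{it}\sum_{k\geq n}c_k\frac{(it)^k}{k!},\qquad c_k=\sum_{l=n}^k\binom{k}{l}(-1)^{k-l},
$$
converge uniformly, and $|c_k|\leq 2^k$. By \eqref{symbols}, \eqref{multinomial} and \eqref{HS}, it follows that
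$$
T_j=\sum_{k\geq n}\sum_{|\alpha|=k}\frac{(-i)^k}{\alpha!}F_{j,\alpha}(X)G_{j,\alpha}(D)
=\sum_{k\geq n}c_k\sum_{|\alpha|=k}\frac{(-i)^k}{\alpha!}G_{j,\alpha}(D)F_{j,\alpha}(X),
$$
with convergence in $\Sc^2$, hence in $\Sc^p$. The kernel of $\F T_j\F^{-1}$ vanishes unless $\xi-\xi'$ is in the support of $\hat a_j$, so Lemma \ref{LPlemma} applies. Each of the two terms on the right side of \eqref{LPop} is a norm of the family $(T_j)$. We estimate the first one with the first expansion and the second one with the second expansion. In both cases, the triangle inequality, \eqref{vec2}, \eqref{square} and \eqref{maximal} give the bound
$$
\sum_{|\alpha|\geq n}\frac{2^{|\alpha|}C^{2|\alpha|+2}}{\alpha!}\,\|a\|_{\W^{n,p}}\|b\|_{\W^{n,p}}.
$$
The series converges, and (i) is proved.

For (ii), fix nonzero $a,b\in\mathcal{Z}$ and let $a^\epsilon=a(\cdot/\epsilon)$. Then $\|a^\epsilon\|_{\W^{n,p}}=\epsilon^{d/p-n}\|a\|_{\W^{n,p}}$, whereas \eqref{HS} gives
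$$
\|R_n(a^\epsilon,b)\|_2^2=(2\pi)^{-d}\epsilon^{2(d/p_d-n)}\iint\bigl|\epsilon^{n-1}e_n(\eta\cdot z/\epsilon)\bigr|^2|\hat a(\eta)|^2|\hat b(z)|^2\,d\eta\,dz.
$$
The integral has a positive limit as $\epsilon\to0$. Indeed, for $n\geq 2$ we have $|\epsilon^{n-1}e_n(t/\epsilon)|\to|t|^{n-1}/(n-1)!$, and the convergence is dominated by \eqref{en}. For $n=1$ we have $|e_1(t)|^2=2-2\cos t$, and the cosine term tends to $0$ by the Riemann--Lebesgue lemma. Since $\|\cdot\|_2\leq\|\cdot\|_p$ for $p<p_d$, inequality \eqref{main} would make $\epsilon^{d/p_d-d/p}$ bounded as $\epsilon\to 0$, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
By the Poincar\'e inequality, $a$ and $b$ are tempered distributions. Since $p_d>1$, we have $H^{p_d}=L^{p_d}$, so the statement is the case $n=1$, $p=p_d$ of Theorem \ref{allorders}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
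We begin with (i), taking $n=1$. Since $L^{p,q_1}$ and $L^{p,q_2}$ embed in $L^{p,q}$, we may assume that $q_1=q_2=q$. For a vector field $F\in L^r$, $1<r<2$, let $JF=\Delta^{-1}\operatorname{div}F$. By the Hardy--Littlewood--Sobolev inequality, the boundedness of the Riesz transforms and (W2),
$$
\|JF\|_{L^{dr/(d-r)}}+\|SJF\|_{L^r}\lesssim\|F\|_{L^r}.
$$
Real interpolation of the linear map $J$ and of the sublinear map $SJ$ gives
$$
\|JF\|_{L^{2,q}}+\|SJF\|_{L^{p,q}}\lesssim\|F\|_{L^{p,q}}.
$$
The function $a-J\nabla a$ is harmonic and its gradient is in $L^{p,q}$, so it is constant. After subtracting constants, we thus have $a,b\in L^{2,q}\subset L^2$ and
$$
\|Sa\|_{L^{p,q}}\lesssim\|\nabla a\|_{L^{p,q}},\qquad\|Sb\|_{L^{p,q}}\lesssim\|\nabla b\|_{L^{p,q}}.
$$
Let $a^{(k)},b^{(k)}$ be finite partial sums of the wavelet series of $a,b$, converging to them in $L^2$. Then $Sa^{(k)}\leq Sa$ and $Sb^{(k)}\leq Sb$. By \eqref{symbols}, $R_1(a^{(k)},b^{(k)})\to R_1(a,b)$ in $\Sc^2$, so each singular value converges. Lemma \ref{key} and Fatou's lemma now yield \eqref{lor}.

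We turn to (ii) and (iii). Conjugation by $\F$ exchanges the roles of $a$ and $b$ up to a reflection, so we may assume that $q=\max\{p,q_1\}$. Fix a real $b\in C_c^\infty(\R^d)$ with $\hat b(0)\neq 0$, and $g\in C_c^\infty(B_1)$ with $\|g\|_{L^2}=1$ such that the Schwartz function $v=b(D)g$ satisfies $v(0)\neq0$. Fix also a real $\theta\in C_c^\infty(\{1/2<|x|<1\})$ with $\|\theta\|_{L^2}=1$. From now on, constants may depend on $b$, $g$ and $\theta$.

Given positive numbers $\tau_1,\ldots,\tau_N$, points $y_1,\ldots,y_N$ and $\delta>0$, let
$$
a_\delta=\sum_{j=1}^N\tau_j\theta_j,\qquad\theta_j(x)=\epsilon_j^{-d/2}\theta\Bigl(\frac{x-y_j}{\epsilon_j}\Bigr),\qquad
\epsilon_j=\begin{cases}\delta\tau_j^{p/d}&\text{if }q_1\leq p,\\ \delta2^{-j}&\text{if }q_1>p.\end{cases}
$$
Since $d/2+1=d/p$, we have $|\nabla a_\delta|\lesssim\Phi:=\sum_j\tau_j\epsilon_j^{-d/p}\chi_{y_j+B_{\epsilon_j}}$. We claim that
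\begin{equation}\label{gradnorm}
\|\nabla a_\delta\|_{L^{p,q_1}}\lesssim\|\tau\|_{\ell^q},
\end{equation}
provided, when $q_1\leq p$, that the balls are disjoint. If $q_1\leq p$, then $\Phi$ is $\delta^{-d/p}$ times the indicator function of a set of measure $|B_1|\delta^d\|\tau\|_{\ell^p}^p$, and \eqref{gradnorm} follows. If $q_1>p$, let $m_j=|B_{\delta2^{-j}}|$ for $j\geq 0$, and put $\tau_j=0$ for $j>N$. Since $\sum_{i>j}m_i\leq m_j$, the decreasing rearrangement $\Phi^*$ vanishes on $[m_0,\infty)$ and satisfies
$$
t^{1/p}\Phi^*(t)\lesssim\sum_{i\leq j}2^{-(j-i)d/p}\tau_i,\qquad m_j\leq t\leq m_{j-1}.
$$
As $q_1>1$, Young's inequality for sequences gives \eqref{gradnorm}, whatever the points $y_j$.

To prove (ii), choose the $y_j$ at mutual distances greater than $2$ and put $g_j=g(\cdot-y_j)$. For small $\delta$, both $(\theta_j)$ and $(g_j)$ are orthonormal families, and
$$
\langle\theta_i,[a_\delta(X),b(D)]g_j\rangle=\tau_i\int\theta_i(x)^2v(x-y_j)\,dx-\langle\theta_i,b(D)(a_\delta g_j)\rangle.
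$$
The last term is bounded by $\|\hat b\|_{L^\infty}\|g\|_{L^\infty}\|\theta_i\|_{L^1}\|a_\delta\|_{L^1}$, which tends to $0$ with $\delta$. So these matrix entries converge to $\tau_iv(y_i-y_j)$. Compression does not increase singular values, so the assumed estimate and \eqref{gradnorm} give
$$
\bigl\|\bigl(\tau_iv(y_i-y_j)\bigr)_{i,j}\bigr\|_{r,s}\lesssim\|\tau\|_{\ell^q},
$$
with a constant independent of $N$, $\tau$ and the $y_j$. Letting the mutual distances tend to infinity, we get $|v(0)|\,\|\tau\|_{\ell^{r,s}}\lesssim\|\tau\|_{\ell^q}$. Hence $\Sc^q\subset\Sc^{r,s}$.

To prove (iii), where $q=q_1>2$, take $y_j=0$ for all $j$. The $\theta_j$ are supported in disjoint annuli, so $\|a_\delta\|_{L^2}=\|\tau\|_{\ell^2}$. The same computation as above shows that
$$
\langle a_\delta,[a_\delta(X),b(D)]g\rangle\longrightarrow v(0)\|\tau\|_{\ell^2}^2\qquad\text{as }\delta\to0.
$$
By \eqref{gradnorm}, a bound for the operator norm would imply $\|\tau\|_{\ell^2}\lesssim\|\tau\|_{\ell^q}$ uniformly in $N$. This is false for $q>2$.
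\end{proof}

\end{document}
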